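\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sR}{{}^*\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\HH}{\mathrm{H}}

\title{Limits of Rolle leaves and scalar pfaffian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

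\begin{document}

\begin{abstract}
We give a short proof of Lion and Speissegger's theorem that the
$T^\infty$-limits over an o-minimal expansion $\R$ of the real field are
definable in the pfaffian closure of $\R$. The proof is an induction on
the number of nested leaves, in which each step comes down to a pfaffian
equation for one real-valued function. It does not need their hypothesis
that $\R$ admits analytic cell decomposition.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\R$ is an o-minimal expansion of the real field, $\Pf(\R)$ is
its pfaffian closure \cite{S99}, and $\N(\R)$ is the expansion of $\R$ by
all nested Rolle leaves over $\R$. A $T^\infty$-limit over $\R$ is a
Hausdorff limit of sets $B_\iota\cap L_\iota$, where $B_\iota$ varies in a
definable family and $L_\iota$ varies among the Rolle leaves of a definable
nested distribution (see Section~\ref{def}). When $L_\iota$ is constant,
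the limit is definable in $\Pf(\R)$ by the geometric form \cite{D05,LS04}
of Marker and Steinhorn's theorem \cite{MS94}. The difficulty is that the
leaves are allowed to move, and they are not known to form a definable
family.

Extending work of Lion and Rolin \cite{LR98} in codimension one, Lion and
Speissegger \cite{LS13} showed that these limits generate, together with
$\N(\R)$, an o-minimal structure $T^\infty(\R)$. We recover their
Theorem~A in the following sharper form.

\begin{thmA}
\begin{enumerate}
\item The structure $T^\infty(\R)$ is a reduct of $\Pf(\R)$. In particular,
it is an o-minimal expansion of $\N(\R)$ that defines all $T^\infty$-limits
over $\R$.
\item If $K$ is a $T^\infty$-limit obtained from the nested distribution
$d$, then $\dim K\le\dim d$.
\end{enumerate}
\end{thmA}

Their main result is the next theorem, which they prove assuming analytic
cell decomposition for both parts. Whether $T^\infty$-limits are definable
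in $\Pf(\R)$ without that assumption is left open in
\cite[Section 1]{LS13}.

\begin{thmB}
\begin{enumerate}
\item For arbitrary $\R$, the structure $\Pf(\R)$ defines all
$T^\infty$-limits over $\Pf(\R)$.
\item If $\R$ admits analytic cell decomposition, then $T^\infty(\R)$,
$T^\infty(T^\infty(\R))$ and $\Pf(\R)$ are interdefinable.
\end{enumerate}
\end{thmB}

The proof in \cite{LS13} first builds $T^\infty(\R)$ through a theorem of
the complement. It then repeats the blowing-up procedure of \cite{LS10} to
cover a limit by projections of nested integral manifolds over $\R$, and
finally uses analyticity to pass from these to Rolle leaves. We avoid all
three steps by means of one observation. Suppose that a $p$-dimensional
leaf is locally the graph of a function $F$ of $p$ variables. The slopes
$\partial_iF$ are the values of definable functions $z_i$, and these are
also defined on the \emph{preceding} leaf of the nest, which has dimension
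$p+1$. By induction on the number of leaves, the limit of the triples
$(x,F,\partial_iF)$ therefore lies in a hypersurface of $\RR^{p+2}$
definable in $\Pf(\R)$. Away from a small set, this means that the limit
$f$ of the functions $F$ satisfies $\nabla f=G(x,f)$, with $G$ definable in
$\Pf(\R)$. The graph of such an $f$ is automatically a Rolle leaf, so $f$
is definable.

The supporting techniques are not new. Fiber cutting and finiteness are
due to Khovanskii \cite{K91} and Moussu and Roche \cite{MR91}; we follow
the o-minimal treatment in \cite[Section 2]{S99}, which uses a genericity
argument of van den Dries. Lipschitz sheets, level sets of a proper
function, slopes as extra coordinates and an induction on the complexity
of the nest all occur in \cite{LS04,LS10}. Treating Hausdorff limits as
standard parts follows \cite{D05}.

Apart from basic o-minimality \cite{D98} and nonstandard analysis,
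Theorems A and B(1) use only Facts \ref{closure} and \ref{MS} below.
Theorem B(2) also needs to know that $\Pf(\R)$ is a reduct of $\N(\R)$.
This earlier theorem does not concern limits, and we quote it from
\cite{LS10}, as is done in \cite{LS13}. Section~\ref{towards} contains
proofs of the supporting lemmas, Section~\ref{main} the induction and
Theorem~A, and Section~\ref{B} the deduction of Theorem~B.

\section{The definitions}\label{def}

Manifolds are embedded and $C^1$ unless we say otherwise, and
$\fr X:=\cl X\setminus X$. A \textbf{nested distribution} on a
$C^2$-manifold $M\subseteq\RR^m$ is a tuple $e=(e_0,\dots,e_l)$ of $C^1$
fields of subspaces such that $e_0(u)=T_uM$ and $e_j(u)$ is a hyperplane
in $e_{j-1}(u)$. We put $\dim e:=\dim e_l(u)$. A \textbf{nested Rolle leaf}
of $e$ is a tuple $(W_0,\dots,W_l)$ such that $W_0=M$ and, for $j\ge1$:
\begin{itemize}
\item $W_j$ is a closed, connected submanifold of $W_{j-1}$ with
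$T_uW_j=e_j(u)$ for all $u\in W_j$;
\item every $C^1$ curve $[0,1]\to W_{j-1}$ with both endpoints in $W_j$ is
tangent to $e_j$ at some point.
\end{itemize}
Each $W_j$ is then of class $C^2$, and $W_l$ is called a \textbf{Rolle
leaf} of $e$. It is a Rolle leaf \textbf{over $\R$} if $M$ and $e$ are
definable in $\R$.

Let $M$ be bounded, and let $M$ and an integrable nested distribution $d$
on $M$ be definable in $\R$. A \textbf{$T^\infty$-sequence}
\cite[Section 1]{LS13} consists of integral manifolds $V_\iota$ of the
last member of $d$ that have the form
\begin{equation}\label{form}
  V_\iota=B_\iota\cap L_\iota .
\end{equation}
Here the $B_\iota$ belong to one family $\B$ of subsets of $M$, the
$L_\iota$ are Rolle leaves of one nested distribution $e$ on $M$, and $\B$
and $e$ are definable in $\R$. (Further conditions relating $\B$ and $e$
to $d$ are imposed in \cite{LS13}; we never use them.) If the sets
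$\cl V_\iota$ converge to $K$ in the Hausdorff metric, then $K$ is a
\textbf{$T^\infty$-limit over $\R$, obtained from $d$}.

Let $\Pi_n$ denote projection on the first $n$ coordinates. A
\textbf{basic $T^\infty$-set} is the union of an increasing sequence
$(\Pi_n(K_\kappa))_\kappa$, where the $K_\kappa$ are $T^\infty$-limits
sharing the same $M$, $d$, $e$ and $\B$. Every $T^\infty$-limit is such a
set. We let $T^\infty(\R)$ be the expansion of $\N(\R)$ by all basic
$T^\infty$-sets over $\R$; up to interdefinability, this is the structure
of \cite[Section 3]{LS13}.

\emph{From now on, ``definable'' means definable in $\Pf(\R)$ with
parameters.}

\begin{fact}[{\cite[main theorem]{S99}}]\label{closure}
The structure $\Pf(\R)$ is an o-minimal expansion of $\R$. If $\omega$ is
a definable, nonsingular $C^1$ one-form on a definable, connected open
subset of $\RR^n$, then every Rolle leaf of $\ker\omega$ is definable.
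\end{fact}

We use the second assertion only in the following form.
\begin{itemize}
\item[(P)] \emph{Let $U\subseteq\RR^p$ and $C\subseteq\RR^{p+1}$ be open
and definable, with $U$ connected, and let $G:C\to\RR^p$ be definable and
$C^1$. If $f:U\to\RR$ is $C^1$, has its graph in $C$ and satisfies
$\nabla f(x)=G(x,f(x))$, then $f$ is definable.}
\end{itemize}
Indeed, along a curve in $C\cap(U\times\RR)$ on which
$\omega:=dy-G\cdot dx$ never vanishes, the derivative of $y-f(x)$ has the
same nonzero sign at every zero of $y-f(x)$, so there is at most one zero.
Hence the graph of $f$ is a Rolle leaf of $\ker\omega$ in a component of
$C\cap(U\times\RR)$.

\begin{fact}[{\cite[Section 3]{D05}; see also \cite{LS04}}]\label{MS}
In an o-minimal expansion of the real field, a Hausdorff limit of compact
sets of dimension at most $p$, all belonging to one definable family, is
definable and has dimension at most $p$.
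\end{fact}

\subsection*{Nonstandard conventions}
We work in a $\cc^+$-saturated nonstandard extension, where $\cc=|\RR|$.
Thus any set of at most $\cc$ hyperreals has an upper bound, which can be
taken infinitesimal if they all are. A set or map is
\textbf{$*$-definable} if it is defined in the elementary extension
${}^*\Pf(\R)$ by an ordinary formula with parameters in $\sR$. This
extension is o-minimal, so it has $C^2$-cell decomposition and the usual
dimension theory.

For internal objects, the words open, connected, compact, manifold, $C^1$,
countable and \textbf{null} (of Lebesgue measure zero) have their internal
meaning, and classical theorems apply by transfer. In contrast,
\textbf{finite} always has its ordinary meaning, and \textbf{bounded} means
bounded by a real number. We omit the star on standard maps. A bounded
internal set $A\subseteq\sR^n$ has a compact \textbf{shadow}
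$\st A=\{\st a:a\in A\}$, which contains its \textbf{trace} $A\cap\RR^n$.

We call a subset of $\RR^n$ \textbf{thin} if it is contained in a definable
set of dimension less than $n$ or, equivalently, if it misses the open
cells of some cell decomposition of $\RR^n$.

\section{Towards the proof of Theorem A}\label{towards}

Fix a definable $C^2$-manifold $M\subseteq\RR^m$, not necessarily bounded,
a definable nested distribution $e=(e_0,\dots,e_l)$ on $M$, and an
\emph{internal} nested Rolle leaf $(W_0,\dots,W_l)$ of $e$. For
$X\subseteq{}^*M$ and $k\le l$ we write
\[
  X_k:=X\cap W_k .
\]

\begin{df}
A \textbf{$k$-set} is a set $g(X_k)$, where $X\subseteq{}^*M$ is
$*$-definable and $g:X\to\sR^n$ is $*$-definable and bounded.
\end{df}

Our goal is the following statement, for all $k\le l$ and $n\ge1$:
\begin{center}
$\HH(k,n)$:\quad \emph{every null $k$-set in $\sR^n$ has a thin shadow.}
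\end{center}

\subsection*{Fiber cutting}
A $*$-definable $C^2$-manifold $N\subseteq{}^*M$ is \textbf{adapted} if,
for each $j$, the spaces $e_j^N(u):=T_uN\cap e_j(u)$ have constant
dimension on $N$. In this case $e^N_j$ is $C^1$, we have
$\dim e^N_{j-1}\le\dim e^N_j+1$, and all $*$-definable open subsets of $N$
are adapted.

\begin{lemma}\label{manifold}
If $N$ is adapted, then $N_j$ is closed in $N$ and is either empty or a
manifold with tangent spaces $e_j^N(u)$.
\end{lemma}

\begin{proof}
The set $N_j$ is closed in $N$ because $W_j$ is closed in ${}^*M$. For the
rest we use induction on $j$, starting from $N_0=N$. If
$\dim e_j^N<\dim e_{j-1}^N$, then $N_{j-1}$ and $W_j$ are transverse in
$W_{j-1}$, and we are done. Otherwise $N_{j-1}$ is tangent to $e_j$. Near a
point of $N_j$, take $C^2$ coordinates $(x,y)$ on $W_{j-1}$ in which
$W_j=\{y=0\}$. There $e_j=\ker(dy-a(x,y)\cdot dx)$, where $a$ is $C^1$ and
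$a(x,0)=0$. By uniqueness for ordinary differential equations, a curve
tangent to $e_j$ that starts in $\{y=0\}$ stays there. So $N_j$ is open in
$N_{j-1}$.
\end{proof}

\begin{lemma}\label{cutting}
Let $X\subseteq{}^*M$ and $g:X\to\sR^n$ be $*$-definable, and let $k\le l$.
There are finitely many adapted manifolds $N\subseteq X$ such that
\begin{itemize}
\item[(i)] on each $N$, the map $g$ is $C^2$ and $Dg(u)$ is injective on
$e_k^N(u)$ for all $u\in N$;
\item[(ii)] every component of every fiber of $g|X_k$ meets one of the $N$.
\end{itemize}
In particular, $g(X_k)$ is the union of the sets $g(N_k)$.
\end{lemma}

\begin{proof}
We use induction on $q:=\dim X$. If the lemma holds for finitely many
sets, then it holds for their union. Partition $X$ into $C^2$-cells on
which $g$ is $C^2$. Subdivide each cell $N$ of dimension $q$ so that the
spaces $e_j^N(u)$ and $\xi(u):=e_k^N(u)\cap\ker Dg(u)$ have constant
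dimension on every piece. Pieces of dimension $q$ are open in $N$, so they
have the same tangent spaces as $N$, and the inductive hypothesis covers
all other pieces. We may therefore assume that $X=N$ is an adapted cell on
which $\dim\xi$ is constant. If $\xi=0$, we are done.

Otherwise, identify $N$ with $\sR^q$ by a $*$-definable diffeomorphism,
and put
\[
  Z^c:=\{u\in N:\ u-c\perp\xi(u)\}\qquad\text{for }c\in\sR^q .
\]
For each $u$, the points $c$ with $u\in Z^c$ form a proper affine
subspace. Hence $\{(u,c):u\in Z^c\}$ has dimension less than $2q$, and
$\dim Z^c<q$ for some $c$. By Lemma~\ref{manifold} and the rank theorem,
each component of a fiber of $g|N_k$ is a closed submanifold of $\sR^q$
with tangent spaces $\xi(u)$. It has a point nearest to $c$, and this point
lies in $Z^c$. Now apply the inductive hypothesis to $Z^c$.
\end{proof}

\begin{cor}\label{finite}
If $X\subseteq{}^*M$ is $*$-definable, then $X_k$ has finitely many
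components. In particular, it is finite if it is discrete.
\end{cor}

\begin{proof}
We use induction on $k$. By Lemma~\ref{cutting} with $g$ constant, it
suffices to show that $N_k$ is finite when $N$ is adapted and $e_k^N=0$.
For $k=0$ this is o-minimality. For $k>0$, the manifold $N_{k-1}$ has
dimension at most one and finitely many components. A regular arc in
$N_{k-1}$ is nowhere tangent to $e_k$, so by the Rolle property each of
these components meets $W_k$ at most once.
\end{proof}

\subsection*{Sheets}

\begin{lemma}\label{sheets}
Assume $\HH(k,p)$. Let $N$ be adapted, and let $x:N\to\sR^p$ be a bounded,
$*$-definable $C^1$ map whose restriction to $N_k$ is a local
diffeomorphism. Let $E\subseteq N_k$ be any set with $|E|\le\cc$. Then
$\RR^p$ has a cell decomposition with the following property. For each
open cell $U$ there are an internal open set
$\widetilde U\supseteq\st^{-1}(U)$ and finitely many (possibly no) internal
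$C^1$ maps $s:\widetilde U\to N_k$, with $x\circ s=\mathrm{id}$, whose
images cover $E\cap x^{-1}(\widetilde U)$.
\end{lemma}

\begin{proof}
For $u\in N$ put $\phi(u):=|u|+1/\dist(u,\fr N)$, omitting the second term
if $\fr N$ is empty. This function is $*$-definable and continuous, and
the sets $N_k\cap\{\phi\le r\}$ are compact. The level sets of $\phi$ are
disjoint, so all but countably many of them meet the manifold $N_k$ in a
null subset of $N_k$. By saturation, we can thus choose $r$ greater than
all values of $\phi$ on $E$ such that the $k$-set
\[
  D:=x\big(N_k\cap\{\phi=r\}\big)
\]
is null. By $\HH(k,p)$, there is a cell decomposition whose open cells
miss $\st D$.

Let $U$ be one of these open cells, and let $h:\RR^p\to U$ be a
homeomorphism. The image under $h$ of the ball $\{|v|<R\}\subseteq\sR^p$
misses $D$ for every real $R>0$, because its shadow lies in $U$. By
overspill, the same holds for some infinite $R$; let $\widetilde U$ be the
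corresponding image. It is open and simply connected, and it contains
$\st^{-1}(U)$.

Since $\widetilde U$ misses $D$, the set
$V:=N_k\cap\{\phi\le r\}\cap x^{-1}(\widetilde U)$ is open in $N_k$. So
$x:V\to\widetilde U$ is a proper local diffeomorphism. Unless $V$ is empty,
it is therefore a covering, and this covering is trivial. Its fibers are
finite by Corollary~\ref{finite}. Take for the maps $s$ the inverses of
$x$ on the sheets.
\end{proof}

\section{Definability and proof of Theorem A}\label{main}

We keep the setting of Section~\ref{towards}.

\begin{prop}\label{key}
The statement $\HH(k,n)$ holds for all $k\le l$ and $n\ge1$.
\end{prop}

\begin{proof}
We use induction on $k$ and, for fixed $k$, on $n$. Let
$A=g(X_k)\subseteq\sR^n$ be a null $k$-set, and put $K:=\st A$.

If $k=0$, then $\cl A$ is $*$-definable of dimension less than $n$, and its
Hausdorff distance from ${}^*K$ is infinitesimal. By transfer, $K$ is a
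Hausdorff limit of compact sets of dimension less than $n$ from one
definable family, and Fact~\ref{MS} applies. So let $k>0$, and put
$p:=n-1$.

\medskip\noindent\textbf{Step 1: bounded slopes.}
By Lemma~\ref{cutting}, we may assume that $X=N$ is adapted and satisfies
(i) of that lemma, and that $N_k$ is nonempty. Since $A$ is null,
$\dim N_k\le p$. If $\dim N_k=0$, then $K$ is finite by
Corollary~\ref{finite}. So assume $0<\dim N_k\le p$, and write $g=(x,y)$
with $x:N\to\sR^p$ and $y:N\to\sR$. If $\dim N_k<p$, then $x(N_k)$ is null,
and $K\subseteq\st(x(N_k))\times\RR$ is thin by $\HH(k,p)$.

There remains the case $\dim N_k=p$, in which $Dg(u)$ maps $e^N_k(u)$ onto
a hyperplane for every $u\in N$. Cover $N$ by the $p+1$ open sets on which
a given coordinate of the normal vector exceeds half of every other
coordinate in absolute value. Passing to one of these sets and permuting
the coordinates of $g$, we may assume that $x|N_k$ is a local
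diffeomorphism and that
\[
  dy=z_1\,dx_1+\dots+z_p\,dx_p\quad\text{on }e_k^N,\qquad |z_i|<2 .
\]
The $z_i$ are $*$-definable $C^1$ functions on all of $N$, and not just on
$N_k$.

\medskip\noindent\textbf{Step 2: the preceding leaf.}
Since $\dim N_{k-1}\le p+1$, each of the sets
\[
  (x,y,z_i)(N_{k-1})\subseteq\sR^{p+2},\qquad i=1,\dots,p,
\]
is a null $(k-1)$-set. By $\HH(k-1,p+2)$, there is a $C^1$-cell
decomposition of $\RR^{p+2}$ whose open cells miss the shadows of these
sets. Let $\Omega$ be the union of the open cells of the induced
decomposition of $\RR^{p+1}$. Over each such cell $C$, the non-open cells
are the graphs of definable $C^1$ functions $G_1<\dots<G_q$ on $C$. As
$N_k\subseteq N_{k-1}$, we have for every $u\in N_k$ and every $i$:
\begin{equation}\label{slope}
  \st g(u)\in C\ \Longrightarrow\
  \st z_i(u)=G_j(\st g(u))\ \text{ for some }j .
\end{equation}
The set $Z:=\RR^{p+1}\setminus\Omega$ is closed and thin, so it suffices to
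show that $K\cap\Omega$ is thin.

\medskip\noindent\textbf{Step 3: covering $K\cap\Omega$ by graphs.}
By Corollary~\ref{finite}, the fibers of $x|N_k$ are finite. So there are
at most $\cc$ points $u\in N_k$ with $x(u)\in\RR^p$. Choose an
infinitesimal $\epsilon>0$ such that $|g(u)-\st g(u)|<\epsilon$ for all
these points, and consider the adapted manifold
\[
  N':=\{u\in N:\ \dist(g(u),{}^*Z)>\epsilon\},
\]
with $N'=N$ if $Z$ is empty. The choice of $\epsilon$ gives
\begin{equation}\label{inside}
  u\in N'_k\ \text{ and }\ x(u)\in\RR^p\ \Longrightarrow\
  \st g(u)\in\Omega .
\end{equation}
On the other hand, since $\Omega$ is open, every $u\in N_k$ with
$\st g(u)\in\Omega$ belongs to $N'$. So there is an $E\subseteq N'_k$ with
$|E|\le\cc$ and $\st g(E)=K\cap\Omega$. Using $\HH(k,p)$, apply
Lemma~\ref{sheets} to $N'$, $x$ and $E$.

Let $U$ be an open cell and $s:\widetilde U\to N'_k$ one of the maps given
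by that lemma. Put
\[
  F:=y\circ s\qquad\text{and}\qquad f(a):=\st F(a)\quad\text{for }a\in U .
\]
Then $\partial_iF=z_i\circ s$ is bounded by $2$. Hence $f$ is locally
Lipschitz, and $\st F(b)=f(\st b)$ whenever $\st b\in U$. By the choice of
$E$, the graphs of the finitely many functions $f$ obtained in this way
cover $K\cap\Omega$, except for the thin part lying over the non-open
cells. It remains to show that each $f$ is definable.

\medskip\noindent\textbf{Step 4: the pfaffian equation.}
The graph of $f$ is connected, and it lies in $\Omega$ by \eqref{inside}.
So it lies in a single open cell $C$. With $G_1<\dots<G_q$ as in Step~2,
the functions $\gamma_j(a):=G_j(a,f(a))$ are continuous on $U$.

Fix $i$ and a compact box $Q\subseteq U$. By \eqref{slope} with $u=s(b)$,
for every $b\in{}^*Q$ there is a $j$ such that $\partial_iF(b)-\gamma_j(b)$
is infinitesimal. Choose a real $\eta>0$ such that any two of the
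$\gamma_j$ differ by more than $2\eta$ on $Q$. The internal sets
\[
  \{b\in{}^*Q:\ |\partial_iF(b)-\gamma_j(b)|<\eta\},\qquad j=1,\dots,q,
\]
are disjoint and open in ${}^*Q$, and they cover ${}^*Q$. By connectedness,
the same $j$ works for all $b\in{}^*Q$. Let $v$ be the $i$th unit vector.
Integrating $\partial_iF$ and taking standard parts, we obtain
\[
  f(a+hv)-f(a)=\int_0^h\gamma_j(a+tv)\,dt
  \qquad\text{whenever }a,\,a+hv\in Q .
\]
Thus $\partial_if=\gamma_j$ in the interior of $Q$. Since the $\gamma_j$
take distinct values at every point and $U$ is connected, the index
$j=j(i)$ does not depend on $Q$. Therefore $f$ is $C^1$ and
\[
  \partial_if(a)=G_{j(i)}(a,f(a))\qquad\text{for }a\in U,\ i=1,\dots,p .
\]
By (P), the function $f$ is definable.
\end{proof}

\begin{prop}\label{trace}
The trace of every $k$-set $A\subseteq\sR^n$ is definable.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By
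Lemma~\ref{cutting}, we may assume that $A=g(N_k)$, where $N$ is adapted,
$g$ is $C^2$ and $g|N_k$ is an immersion.

There is a cell decomposition of $\RR^n$ each of whose open cells is
contained in $A$ or disjoint from $A$. Indeed, if $\dim N_k<n$, then the
trace of $A$ is thin by Proposition~\ref{key}. If $\dim N_k=n$, apply
Lemma~\ref{sheets} with $x:=g$ and a set $E$ consisting of one preimage of
each point of $A\cap\RR^n$. An open cell $U$ is then contained in $A$ if
there is at least one map $s$ for $U$, and it is disjoint from $A$
otherwise.

Now let $C$ be a non-open cell of this decomposition. Some coordinate
projection $\rho:\RR^n\to\RR^{n-1}$ is injective on $C$, and hence on
${}^*C$. The set $A':=\rho(A\cap{}^*C)$ is a $k$-set, and
\[
  A\cap C=C\cap\rho^{-1}(A'\cap\RR^{n-1}).
\]
So $A\cap C$ is definable by the inductive hypothesis.
\end{proof}

The manifold, distribution and internal leaf fixed in
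Section~\ref{towards} were arbitrary. We now choose them to suit each
application.

\begin{cor}\label{all}
All Rolle leaves over $\Pf(\R)$ and all basic $T^\infty$-sets over
$\Pf(\R)$ are definable. If $K$ is a $T^\infty$-limit over $\Pf(\R)$
obtained from $d$, then $\dim K\le\dim d$.
\end{cor}

\begin{proof}
Let $L\subseteq\RR^m$ be a Rolle leaf over $\Pf(\R)$, and let
$\tau:\RR^m\to(-1,1)^m$ be a semialgebraic homeomorphism. Taking
$W_l={}^*L$, we see that $\tau(L)$ is the trace of the $l$-set $\tau(W_l)$.
So $L$ is definable by Proposition~\ref{trace}.

Next, let $Y=\bigcup_\kappa\Pi_n(K_\kappa)$ be a basic $T^\infty$-set with
data $M$, $d$, $e$ and $\B$. For $B\in\B$, a Rolle leaf $L$ of $e$ and
$0<\epsilon<1$, put
\[
  A(B,L,\epsilon):=\{\Pi_n(u)+v:\ u\in B\cap L,\ |v|<\epsilon\}.
\]
Given a finite $S\subseteq\RR^n$, choose $\kappa$ with
$S\cap Y\subseteq\Pi_n(K_\kappa)$. Then choose $\epsilon$ such that all
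points of $S\setminus Y$ have distance greater than $2\epsilon$ from the
compact set $\Pi_n(K_\kappa)$. Finally, choose a term $B\cap L$ of the
sequence \eqref{form} converging to $K_\kappa$ whose Hausdorff distance
from $K_\kappa$ is less than $\epsilon$. With these choices,
$A(B,L,\epsilon)\cap S=Y\cap S$.

By saturation, there are therefore $B\in{}^*\B$, an internal nested Rolle
leaf $(L_0,\dots,L_l)$ of $e$ and $\epsilon\in{}^*(0,1)$ such that the
trace of $A(B,L_l,\epsilon)$ is $Y$. The set $A(B,L_l,\epsilon)$ is an
$l$-set relative to the manifold $M\times\RR^n$, the nested distribution
$(e_j\times\RR^n)_j$ and its internal nested Rolle leaf
$(L_j\times\sR^n)_j$. So $Y$ is definable by Proposition~\ref{trace}.

In particular, the limit $K$ of a $T^\infty$-sequence $(V_\iota)$ is
definable. Put $p:=\dim d$, and fix an infinite index $\iota$. Then
$V_\iota$ is a manifold of dimension $p$ with shadow $K$, and by
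\eqref{form} it is an $l$-set relative to the internal leaf $L_\iota$. For
every coordinate projection $\rho$ onto $\RR^{p+1}$, the $l$-set
$\rho(V_\iota)$ is null, so its shadow $\rho(K)$ is thin by
Proposition~\ref{key}. Hence $\dim K\le p$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Data definable in $\R$ are definable in $\Pf(\R)$. So both parts follow
from Corollary~\ref{all} and the o-minimality of $\Pf(\R)$. (For definable
sets, the notion of dimension used in \cite{LS13} agrees with the
o-minimal one.)
\end{proof}

\section{Proof of Theorem B}\label{B}

Part (1) is contained in Corollary~\ref{all}. For part (2), write
$\mathcal S\le\mathcal S'$ if every set definable in $\mathcal S$ is
definable in $\mathcal S'$. By Theorem~A, Rolle leaves and basic
$T^\infty$-sets over $T^\infty(\R)$ are also Rolle leaves and basic
$T^\infty$-sets over $\Pf(\R)$. Corollary~\ref{all} therefore gives, for
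every $\R$,
\begin{equation}\label{chain}
  \N(\R)\le T^\infty(\R)\le T^\infty(T^\infty(\R))\le\Pf(\R).
\end{equation}
According to \cite[Corollary 1]{LS10}, if $\R$ admits analytic cell
decomposition, then $\N(\R)$ and $\Pf(\R)$ are interdefinable. In that
case all four structures in \eqref{chain} are interdefinable. \qed

\begin{rmks}
\begin{enumerate}
\item Analytic cell decomposition enters only in identifying the two ends
of \eqref{chain}. The argument does not decide whether they agree for
every $\R$.
\item Each limit is shown to be definable individually. No claim is made
that the Rolle leaves of $e$, or their limits, form a definable family.
\end{enumerate}
\end{rmks}

\end{document}
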